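\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\eps}{\epsilon}

\title{Aggregation of birth-death-swap populations in random environment:
a short proof and a correction}
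\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a birth-death-swap population, individuals are born, die and change subgroup
at rates which are predictable for an arbitrary filtration. According to a
theorem of Kaakai and El Karoui, when swaps are accelerated the total size
converges to a birth-death process in random environment with averaged
intensities. We give a short, self-contained proof. Births and deaths are coded
by a binary word, which records the retained jumps of a dominating process. The
indicator of each word converges weakly in $L^2$, and a telescoping sum shows
that the limits obey an explicit recursion.

The convergence and the limit intensities are obtained under the original
assumptions. The original statement also represents the limit by a thinning
equation driven by the initial Poisson measure. We show by an example that this
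representation is false in general. We prove it when the environment does not
observe the heights of the demographic Poisson atoms, in particular when it is
independent of the demographic noise.
\end{abstract}

{\it MSC key-words: 60G55, 60F17, 60K37, 92D25.}

\section{Introduction}

Heterogeneous populations are often observed only through their total size. If
individuals move between subgroups much faster than they are born or die, this
size should behave as a birth-death process, with rates averaged over the
equilibrium composition. This paper concerns the form given to this principle by
\citet{KE} for \emph{birth-death-swap} (BDS) populations. Their environment is
very general. The intensities are predictable functionals, which need not be
Markov, regular in time, of finite mean, or independent of the Poisson measure
driving the population.

Other averaging theorems require more structure. \citet{Kurtz} works with
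martingale problems and occupation measures, and \citet{YZ} with finite Markov
chains. \citet{KSV} avoid martingale problems and pass to the limit one slow jump
after another (see also \citealp{Kagan}). Their fast motion is a fixed ergodic
process, accelerated and restarted at each slow jump, which does not cover
predictable rates.

The only proof we know in the BDS setting is therefore the original one. It
establishes tightness, extracts joint stable limits of the demographic process
and of the population seen as a variable on $\Omega\times\mathbb R^+$,
disintegrates these limits, and identifies their compensators. It concludes by a
uniqueness criterion, derived from a converse to the thinning construction.

We compute the limit directly instead. Every birth or death is a jump of a
dominating process which does not depend on the speed of the swaps. It is thus
enough to know which of these jumps are kept, and for the first $k$ of them there
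are $2^k$ possibilities. Lemma \ref{lem:key} shows that, in the limit, the
population just before each jump is distributed according to an invariant
probability of the swap generator frozen at that time. This gives the
conditional probability of each possibility by recursion on $k$, and
Theorem \ref{th:main} follows. The tools are the compensation formula for Poisson
measures and the weak compactness of bounded sets of $L^2$. No tightness
criterion, compactness theorem for the stable topology or uniqueness-in-law
theorem is needed, and no result of \citet{KE} is used.

One assertion of the main theorem of \citet[Theorem 5.1]{KE} cannot be kept as it
stands. (Statement numbers refer to the arXiv text.) It says that the limit has
the law of the process obtained by thinning the \emph{initial} Poisson measure
under the averaged intensities. Section \ref{sec:toy} gives a counterexample. We
prove the rest of the theorem under the original assumptions, together with a
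description of the limit which is always valid. We prove the assertion itself
under an independence condition, Assumption \ref{hyp:blind}.

Several ingredients are borrowed. The dominating process, the use of its jump
times for localization and the choice of stable convergence are due to
\citet{KE}. Accepting or rejecting the points of a dominating process is the
classical thinning method \citep{Ogata}. Multiplying Dynkin's formula by the
small parameter is the usual way to obtain invariance, as in \citet{Kurtz}. Weak
$L^2$ limits are used by \citet{YZ} for deterministic measurable generators, and
stable convergence is known to be a weak convergence of indicators \citep{AE}.
Our contribution is to apply these ideas to the acceptance decisions, for which
the limit is explicit.

Section \ref{sec:bds} constructs the BDS system and its dominating process.
Section \ref{sec:av} contains the key lemma and a general averaging result along
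subsequences. The main theorem and the counterexample are in
Section \ref{sec:cv}.

\section{Birth-death-swap systems}\label{sec:bds}

We recall the model and its construction by domination. The space
$(\Omega,\G,(\G_t),\P)$ satisfies the usual conditions. Standard facts on
predictable processes and random measures can be found in
\citet[Chapters I and II]{JS}.

\subsection{General setup}

A population is a vector $z\in\N^p$. The sum of the coordinates of a vector $x$
is denoted by $x^\natural$. The set $\U_n=\{z\in\N^p: z^\natural=n\}$ is finite,
and empty if $n<0$. An event of type $\gamma$ adds $\phi(\gamma)$ to the
population, where
\[
\phi(b,j)=e_j\ \text{(birth)},\qquad \phi(i,d)=-e_i\ \text{(death)},\qquad
\phi(i,j)=e_j-e_i\ \text{(swap, $i\ne j$)}.
\]
Births and deaths form the set $\J^\dem$, swaps the set $\J^s$, and
$\J=\J^\dem\cup\J^s$. The superscripts $b$, $d$, $\dem$, $s$ select the
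corresponding coordinates of a vector indexed by $\J$.

The noise is a multivariate $(\G_t)$-Poisson measure
$Q=(Q^\gamma)_{\gamma\in\J}$, with independent components of intensity
$\dd t\,\dd\theta$ on $]0,\infty[^2$. We call $\theta$ the \emph{height} of the
atom $(t,\theta)$. Distinct atoms have distinct times, and for nonnegative
predictable $H$ and $\lambda$,
\begin{equation}\label{comp}
\E\int_0^\infty H_t\,Q^\gamma(\dd t,]0,\lambda_t])=\E\int_0^\infty H_t\lambda_t\,\dd t .
\end{equation}
Suppose that $\lambda$ is locally integrable, that is
$\int_0^t\lambda_s\dd s<\infty$ a.s.\ for all $t$. Stopping when this integral
reaches a given level shows that only finitely many atoms lie under $\lambda$ in
bounded time.

The intensities $\mu^\gamma(t,z)\in[0,\infty[$ are predictable and locally
integrable for each $z$, and vanish when $z+\phi(\gamma)\notin\N^p$. Given a
$\G_0$-measurable population $Z_0$ and $\eps>0$, the two timescale BDS system is
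\begin{equation}\label{sde}
\begin{gathered}
\dd N^{\dem,\eps}_t=Q^\dem(\dd t,]0,\mu^\dem(t,Z^\eps_{t-})]),\qquad
\dd N^{s,\eps}_t=Q^s(\dd t,]0,\eps^{-1}\mu^s(t,Z^\eps_{t-})]),\\
Z^\eps_t=Z_0+\sum_{\gamma\in\J}\phi(\gamma)N^{\gamma,\eps}_t .
\end{gathered}
\end{equation}
Solutions are required to have finitely many jumps in bounded time. The following
assumption is in force throughout.

\begin{hyp}\label{hyp:dom}
There are a predictable, locally integrable process $K\ge1$ and nondecreasing
functions $g_1,\dots,g_p\ge1$ on $\N$ such that
\[
\mu^{(b,j)}(t,z)\le K_t\,g_j(z^\natural),\qquad \sum_n 1/g^\natural(n)=\infty .
\]
\end{hyp}

In \citet{KE}, $K$ is locally bounded. The lower bounds are a normalization:
adding $1$ to $K$ and to each $g_j$ preserves the divergence of the tail of the
series.

\subsection{Dominating process and solutions of the SDE}

Define a pure birth process $M$, one jump after another, by
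\[
M_0=Z_0^\natural,\qquad \dd M_t=\sum_{j=1}^pQ^{(b,j)}(\dd t,]0,K_tg_j(M_{t-})]).
\]
Put $\beta^{(b,j)}_t=K_tg_j(M_{t-})$, and
$\beta^\gamma_t=\max\{\mu^\gamma(t,z):z^\natural\le M_{t-}\}$ for deaths and
swaps. Then
\begin{equation}\label{bound}
\mu^\gamma(t,z)\le\beta^\gamma_t\qquad\text{for all }\gamma\in\J
\text{ whenever } z^\natural\le M_{t-}.
\end{equation}
The dominating process is $G^\gamma_t=\int_0^tQ^\gamma(\dd s,]0,\beta^\gamma_s])$,
so that $M=Z_0^\natural+G^{b,\natural}$.

\begin{proposition}\label{prop:ex}
{\rm(i)} The process $M$ does not explode.\\
{\rm(ii)} Equation \eqref{sde} has a unique solution. Moreover
$Z^{\eps,\natural}\le M$, and every jump of $N^{\dem,\eps}$ is a jump of $G^\dem$.
\end{proposition}

\begin{proof}
(i) Let $\zeta$ be the explosion time and
$\tau_c=\inf\{t:\int_0^tK_s\dd s\ge c\}$. By \eqref{comp},
\[
\E\int\ind_{\{t\le\tau_c,\ t<\zeta\}}\frac{\dd M_t}{g^\natural(M_{t-})}
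=\E\int_0^{\tau_c\wedge\zeta}K_t\,\dd t\le c .
\]
On $\{\zeta\le\tau_c\}$ the integral on the left is
$\sum_{n\ge Z_0^\natural}1/g^\natural(n)=\infty$. Hence $\zeta>\tau_c$ a.s., and
$\tau_c\to\infty$ as $c\to\infty$.

(ii) By (i), $\beta$ is locally integrable, so the atoms under
$(\beta^\dem,\eps^{-1}\beta^s)$ can be listed in increasing order of time. By
\eqref{bound}, a solution can use only these atoms as long as
$Z^{\eps,\natural}\le M$. Those of birth type are jumps of $M$, so this inequality
is never broken. Examining the listed atoms in turn therefore produces a solution,
and any solution agrees with it by induction on its jumps.
\end{proof}

\subsection{Candidate events}

We call \emph{candidates} the atoms counted by $G$. The $k$-th candidate has time
$T_k$, type $\gamma_k$ and height $\Theta_k$, and $T_0=0$. None of these depends
on $\eps$. The total intensity $\Lambda=\beta^\natural$ is at least $1$, so the
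$T_k$ are finite and increase to infinity.

Write $T=T_{k+1}$. Applied on $]T_k,T]$, which contains exactly one candidate,
\eqref{comp} gives
\begin{align}
\E\big[H_T\ind_{\{\gamma_{k+1}=\gamma,\ \Theta_{k+1}\le\lambda_T\}}\big]
&=\E\int_{T_k}^TH_t\,(\lambda_t\wedge\beta^\gamma_t)\,\dd t,\label{mark}\\
\E[H_T]&=\E\int_{T_k}^TH_t\Lambda_t\,\dd t .\label{time}
\end{align}
By \eqref{time}, a predictable property holds a.s.\ at time $T$ if and only if it
holds $\P\otimes\dd t$-a.e.\ on $]T_k,T]$.

Recall that the $\G_{T-}$-measurable variables are the values at $T$ of
predictable processes, and that $\eta\ind_{\{t>T_k\}}$ is predictable if $\eta$ is
$\G_{T_k}$-measurable. Since $T>0$, the $\sigma$-field $\G_{T-}$ is generated by
the events $B\cap\{T>u\}$, with $u\ge0$ and $B\in\G_u$. These form a $\pi$-system
containing $\Omega$.

\section{Averaging with two timescales}\label{sec:av}

We now let $\eps\to0$. Rather than the paths, we study the decisions taken at the
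candidate times.

\subsection{Coding by binary words}

Let $R_k$ be the set of populations for which the $k$-th candidate produces a
birth or a death:
\[
R_k=\{z:\Theta_k\le\mu^{\gamma_k}(T_k,z)\}\ \text{ if }\gamma_k\in\J^\dem,
\qquad R_k=\emptyset\ \text{ if }\gamma_k\in\J^s .
\]
Swap candidates are thus never kept. They are included only so that $\Lambda$
also bounds the swap rates. The $k$-th decision is
$D^\eps_k=\ind_{R_k}(Z^\eps_{T_k-})$. For a finite or infinite binary word $a$, set
\[
\Phi^\gamma_t(a)=\sum_l a_l\ind_{\{T_l\le t,\ \gamma_l=\gamma\}},\qquad\gamma\in\J^\dem .
\]
By Proposition \ref{prop:ex}, $N^{\dem,\eps}=\Phi(D^\eps)$.

\emph{Whenever a finite word $a$ is considered, $k$ is its length and
$T=T_{k+1}$.} The population size prescribed by $a$ is
$n_a=Z_0^\natural+\sum_{l\le k}a_l\phi(\gamma_l)^\natural$. It does not depend on
$\eps$, and $n_a\le M_{T_k}$. So \eqref{bound} applies to all $z\in\U_{n_a}$ and
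$t>T_k$. Let
\[
I^\eps_a=\ind_{\{(D^\eps_1,\dots,D^\eps_k)=a\}},\qquad
J^\eps_a(z)=I^\eps_a\,\ind_{\{Z^\eps_{T-}=z\}} .
\]
These variables are $\G_{T_k}$- and $\G_{T-}$-measurable respectively, and
$I^\eps_\emptyset=1$. Swaps preserve the size, so $J^\eps_a(z)=0$ for
$z\notin\U_{n_a}$. Finally,
\begin{equation}\label{rel}
I^\eps_a=\sum_zJ^\eps_a(z),\qquad
I^\eps_{a1}=\sum_{z\in R_{k+1}}J^\eps_a(z),\qquad
I^\eps_{a0}=I^\eps_a-I^\eps_{a1}.
\end{equation}

\subsection{Weak limits}

We have defined countably many variables bounded by $1$. By diagonal extraction,
every sequence $\eps\to0$ has a subsequence along which they all converge weakly
in $L^2(\P)$. Fix such a subsequence for the rest of this section, and call the
limits $I_a$ and $J_a(z)$.

The limits take values in $[0,1]$, have the same measurability, and satisfy
\eqref{rel}, with $J_a$ carried by $\U_{n_a}$. Indeed, on each event $\{n_a=n\}$
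these are finite linear relations, whose coefficients are bounded and do not
depend on $\eps$.

The swap generator at time $t$ is
\[
L_tf(z)=\sum_{\kappa\in\J^s}\mu^\kappa(t,z)\big(f(z+\phi(\kappa))-f(z)\big).
\]
A measure $\rho$ on $\U_n$ is \emph{invariant} for $L_t$ if
$\sum_z\rho(z)L_tf(z)=0$ for all $f$. The next lemma is the only place where the
separation of timescales is used.

\begin{lemma}\label{lem:key}
For every finite word $a$, the measure $J_a$ is a.s.\ invariant for $L_T$.
\end{lemma}

\begin{proof}
It suffices to treat $f=\ind_{\{y\}}$ for $y\in\N^p$. Fix $u\ge0$ and $B\in\G_u$,
and consider the predictable process
$H_t=I^\eps_a\ind_B\ind_{\{T_k\vee u<t\le T\}}$. No birth or death occurs in
$]T_k,T[$, so the swaps occurring in $]T_k\vee u,T]$ are consecutive jumps of
$Z^\eps$. The sum
\[
\Sigma=\sum_{\kappa\in\J^s}\int H_t\big(f(Z^\eps_{t-}+\phi(\kappa))-f(Z^\eps_{t-})\big)\,
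\dd N^{\kappa,\eps}_t
\]
therefore telescopes, and $|\Sigma|\le1$. We compute its mean by \eqref{comp}, and
then use \eqref{time}. All terms are integrable, by \eqref{bound} and because
$\E\int_{T_k}^T\Lambda_t\dd t=1$. This yields
\begin{equation}\label{key}
\eps\,\E[\Sigma]=\E\int H_t\,L_tf(Z^\eps_{t-})\,\dd t
=\E\Big[\ind_{B\cap\{T>u\}}\sum_zJ^\eps_a(z)\,c(z)\Big],
\end{equation}
where $c(z)=\ind_{\{z\in\U_{n_a}\}}L_Tf(z)/\Lambda_T$. The variables $c(z)$ are
$\G_{T-}$-measurable, bounded by $1$ and independent of the parameter $\eps$. They
vanish outside the finite set $\U_{y^\natural}$. We may thus let $\eps\to0$ in
\eqref{key}. The bounded $\G_{T-}$-measurable variable $\sum_zJ_a(z)c(z)$ then has
zero integral over every event $B\cap\{T>u\}$, so it vanishes a.s.
\end{proof}

\subsection{Averaging result}

Since $I_\emptyset=1$ and $I_a=I_{a0}+I_{a1}$, the $I_a$ define a random
probability on binary sequences. Let $D$ be the second coordinate of
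$\bar\Omega=\Omega\times\{0,1\}^{\N^*}$, and let $\bar\P$ be the extension of $\P$
for which
\[
\bar\P\big((D_1,\dots,D_k)=a\mid\G\big)=I_a .
\]
Set $\bar N=\Phi(D)$ and
$\bar X=Z_0^\natural+\bar N^{b,\natural}-\bar N^{d,\natural}$. By construction,
every jump of $\bar N$ is a jump of $G^\dem$. Let $(\bar\G_t)$ be the completed
filtration generated by $(\G_t)$ and $\bar N$.

Almost surely, $D_k=1$ exactly when $\bar N$ jumps at $T_k$. Hence the sets
\[
\Delta_a=\{(D_1,\dots,D_k)=a,\ T_k<t\le T\}
\]
form a $(\bar\G_t)$-predictable partition of $\bar\Omega\times]0,\infty[$. Choose
$(\G_t)$-predictable processes $\Gamma^a_t(z)\ge0$ such that
$J_a(z)=I_a\Gamma^a_T(z)$, and put $\Gamma_t=\Gamma^a_t$ on $\Delta_a$. We write
$\Gamma_t(\mu^\gamma)$ for $\sum_z\Gamma_t(z)\mu^\gamma(t,z)$, and similarly for
other kernels.

Processes $Y^\eps$ converge \emph{stably} to $\bar Y$ if
$\E[F(\omega,Y^\eps)]\to\bar\E[F(\omega,\bar Y)]$ for every bounded measurable $F$
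which is continuous in the path for the Skorohod topology. This implies
convergence in distribution.

\begin{theorem}\label{th:av}
{\rm(i)} Along the chosen subsequence, $(N^{\dem,\eps},Z^{\eps,\natural})$
converges stably to $(\bar N,\bar X)$.\\
{\rm(ii)} The kernel $\Gamma_t$ is $\bar\P\otimes\dd t$-a.e.\ a probability on
$\U_{\bar X_{t-}}$, invariant for $L_t$.\\
{\rm(iii)} The process $\bar N$ has the $(\bar\G_t)$-intensity $\Gamma_t(\mu^\dem)$.
\end{theorem}

\begin{proof}
(i) Let $\Psi(a)$ be the value of $F$ on the pair of paths coded by $a$, finite
words being completed by zeros. Two words with the same first $k$ letters give
the same paths before $T_{k+1}$. So, for each $\omega$, $\Psi$ is continuous on the
compact space $\{0,1\}^{\N^*}$, and the bounded variables
$\delta_k=\sup_a|\Psi(a)-\Psi(a_1\dots a_k)|$ tend to $0$. Now
\[
\big|\E[\Psi(D^\eps)]-\bar\E[\Psi(D)]\big|\le2\,\E[\delta_k]
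+\sum_{a\in\{0,1\}^k}\big|\E[\Psi(a)(I^\eps_a-I_a)]\big| .
\]
Let $\eps\to0$, and then $k\to\infty$.

(ii) On $\{I_a>0\}$, \eqref{rel} and Lemma \ref{lem:key} show that $\Gamma^a_T$ is
a probability on $\U_{n_a}$, invariant for $L_T$. By \eqref{time}, the
corresponding property of $\Gamma^a_t$ holds a.e.\ on $]T_k,T]$. On $\Delta_a$ we
have $I_a>0$ a.s.\ and $\bar X_{t-}=n_a$.

(iii) Let $H\ge0$ be $(\bar\G_t)$-predictable. On $\Delta_a$, the path of $\bar N$
strictly before $t$ is that of the $(\G_t)$-adapted process $\Phi(a)$. By a
monotone class argument, $H$ coincides on $\Delta_a$ with a $(\G_t)$-predictable
process $H^a\ge0$. For $\gamma\in\J^\dem$, summing over all finite words and using
\eqref{rel}, then \eqref{mark} and \eqref{bound}, we get
\begin{align*}
\bar\E\int H_t\,\dd\bar N^\gamma_t
&=\sum_a\E\big[H^a_T\,\ind_{\{\gamma_{k+1}=\gamma\}}I_{a1}\big]\\
&=\sum_a\sum_z\E\big[H^a_T\,I_a\Gamma^a_T(z)\,
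\ind_{\{\gamma_{k+1}=\gamma,\ \Theta_{k+1}\le\mu^\gamma(T,z)\}}\big]\\
&=\sum_a\E\int_{T_k}^TH^a_t\,I_a\Gamma^a_t(\mu^\gamma)\,\dd t
=\bar\E\int H_t\,\Gamma_t(\mu^\gamma)\,\dd t .\qedhere
\end{align*}
\end{proof}

\begin{remark}
Appendix \ref{app} checks that $\Gamma$ is the limit kernel considered by
\citet{KE}. Theorem \ref{th:av} thus also gives their Theorem 4.7, Corollary 4.8
and Proposition 4.9. This identification is not used below.
\end{remark}

\section{Convergence in distribution of the demographic processes}\label{sec:cv}

When the frozen swap dynamics has a single equilibrium, the relations \eqref{rel}
become a recursion, and no extraction is needed.

\subsection{Main result}

\begin{hyp}\label{hyp:inv}
For each $n\ge0$, there is a predictable probability kernel $\pi_t(n,\cdot)$ on
$\U_n$ which is $\P\otimes\dd t$-a.e.\ invariant for $L_t$, and it is unique up to
null sets.
\end{hyp}

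Each row of the matrix $\lim_{r\to\infty}e^{rL_t}$ on $\U_n$ is such a kernel, and
every invariant probability is a mixture of these rows. Assumption \ref{hyp:inv}
therefore means that the rows coincide a.e., that is, $L_t$ has a.e.\ exactly one
invariant probability on $\U_n$. By \eqref{time}, this is also true a.s.\ at each
candidate time. We take for $\pi_t(n,\cdot)$ a fixed row, which is a Borel function
of $\mu^s(t,\cdot)$, and we set $\pi_t(n,\cdot)=0$ for $n<0$.

The limit proposed by \citet{KE} is the solution, on the initial space, of
\begin{equation}\label{limsde}
\dd\cN_t=Q^\dem\big(\dd t,]0,\pi_t(X_{t-},\mu^\dem)]\big),\qquad
X=Z_0^\natural+\cN^{b,\natural}-\cN^{d,\natural}.
\end{equation}
We have $\pi_t(n,\mu^\gamma)\le\beta^\gamma_t$ for $n\le M_{t-}$. By the proof of
Proposition \ref{prop:ex}(ii), \eqref{limsde} has a unique solution, whose jumps
are candidates. The next assumption serves only to compare the limit with this
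solution.

\begin{hyp}\label{hyp:blind}
There is a $\sigma$-field $\cE\subset\G$ for which $Z_0$, $\mu$, $K$ and $G^\dem$
are measurable (jointly with time, for the processes), with the following
property. Given $\cE$, the heights of the demographic candidates are independent,
and a candidate of type $\gamma$ at time $t$ has a uniform height on
$]0,\beta^\gamma_t]$.
\end{hyp}

\begin{remark}\label{rem:indep}
Assumption \ref{hyp:blind} holds if $Z_0$ and $\mu$ are measurable for a
$\sigma$-field $\cE_0$ independent of $Q^\dem$. Take
$K_t=1\vee\sup_{j,z}\mu^{(b,j)}(t,z)/g_j(z^\natural)$ and
$\cE=\cE_0\vee\sigma(G^\dem)$. Given $\cE_0$, the measure $Q^\dem$ is Poisson, and
$\beta^\dem$ depends only on the times and types of the earlier demographic
candidates. By the strong Markov property, the conditional law of the time and
type of the next one does not involve the earlier heights, and its own height is
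uniform. The joint law therefore factorizes as required.
\end{remark}

\begin{theorem}[Convergence of the demographic processes]\label{th:main}
Let Assumptions \ref{hyp:dom} and \ref{hyp:inv} hold.\\
{\rm(i)} As $\eps\to0$, $(N^{\dem,\eps},Z^{\eps,\natural})$ converges stably, hence
in distribution, to the following pair $(\bar N,\bar X)$. Given $\G$, the
candidates are examined in turn, and the $k$-th one is kept with probability
$\pi_{T_k}(\bar X_{T_k-},R_k)$.\\
{\rm(ii)} The process $\bar N$ has the $(\bar\G_t)$-intensity
$\pi_t(\bar X_{t-},\mu^\dem)$. In particular $\bar X$ is a birth-death process in
random environment, with birth and death intensity functionals
\[
\pi_t(n,\mu^{b,\natural})=\sum_{z\in\U_n}\pi_t(n,z)\mu^{b,\natural}(t,z),\qquad
\pi_t(n,\mu^{d,\natural})=\sum_{z\in\U_n}\pi_t(n,z)\mu^{d,\natural}(t,z).
\]
{\rm(iii)} If Assumption \ref{hyp:blind} also holds, then $(\bar N,\bar X)$ has the
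same distribution as the solution $(\cN,X)$ of \eqref{limsde}, even conditionally
on $\cE$.
\end{theorem}

\begin{proof}
(i) and (ii). Consider any subsequence as in Section \ref{sec:av}. The measure
$J_a$ is carried by $\U_{n_a}$, has mass $I_a$, and is invariant for $L_T$ by
Lemma \ref{lem:key}. Hence $J_a=I_a\,\pi_T(n_a,\cdot)$, and \eqref{rel} becomes
\begin{equation}\label{rec}
I_\emptyset=1,\qquad I_{a1}=I_a\,\pi_T(n_a,R_{k+1}),\qquad I_{a0}=I_a-I_{a1}.
\end{equation}
This recursion is the rule stated in (i). It determines $\bar\P$ independently of
the subsequence, so Theorem \ref{th:av}(i) holds for the whole family. We may
choose $\Gamma^a_t=\pi_t(n_a,\cdot)$ for $t>T_k$. Then
$\Gamma_t=\pi_t(\bar X_{t-},\cdot)$, and (ii) is Theorem \ref{th:av}(iii).

(iii) Neither $\bar N$ nor $\cN$ keeps a swap candidate, so we delete these and
renumber the others. Given $\G$, at population size $n$, the two processes keep
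the $l$-th candidate with respective probabilities
\begin{equation}\label{two}
\sum_z\pi_{T_l}(n,z)\,\ind_{\{\Theta_l\le\mu^{\gamma_l}(T_l,z)\}}
\qquad\text{and}\qquad
\ind_{\{\Theta_l\le\pi_{T_l}(n,\mu^{\gamma_l})\}} .
\end{equation}
For either process, the conditional probability of a word $a$ is a product. Its
$l$-th factor is the quantity in \eqref{two} at $n=n_{a_1\dots a_{l-1}}$ if
$a_l=1$, and one minus that quantity if $a_l=0$. This factor depends only on $\cE$
and $\Theta_l$. Given $\cE$, the factors are therefore independent, and both
quantities in \eqref{two} have mean
$\pi_{T_l}(n,\mu^{\gamma_l})/\beta^{\gamma_l}_{T_l}$. So each word has the same
probability given $\cE$ for the two processes. The map from words to paths is
$\cE$-measurable, and (iii) follows.
\end{proof}

\subsection{A toy counterexample}\label{sec:toy}

The two rules in \eqref{two} have the same mean but use the heights differently.
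An environment which reads the heights can tell them apart. Such a dependence of
$\mu$ on $Q$ is explicitly allowed in \citet[Section 3.2]{KE}.

Take $p=2$, $Z_0=e_1$ and $A=\{Q^{(1,d)}(]0,1]\times]0,1])=0\}\in\G_1$. The only
nonzero intensities are
\[
\mu^{(1,2)}=z^1,\qquad\mu^{(2,1)}=z^2,\qquad
\mu^{(1,d)}=2z^1\ind_{\{t\le1\}},\qquad\mu^{(b,1)}=\ind_A\ind_{\{t>1\}} .
\]
Assumption \ref{hyp:dom} holds with $K=g_j=1$. Assumption \ref{hyp:inv} holds, and
$z^1$ is binomial with parameters $(n,1/2)$ under $\pi_t(n,\cdot)$.

\begin{proposition}\label{prop:counter}
In this model, $Z^{\eps,\natural}$ does not converge in distribution to the process
$X$ of \eqref{limsde}, and $N^{\dem,\eps}$ does not converge in distribution to
$\cN$.
\end{proposition}

\begin{proof}
The averaged death intensity of a single individual is $1$ on $[0,1]$. So $X_1=0$
exactly on $A^c$, where no birth ever occurs. Hence $\P(X_1=0,\ X_2\ge1)=0$.

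Now consider the event
\[
A'=A\cap\{Q^{(1,d)}(]0,1]\times]1,2])=1\}\cap\{Q^{(b,1)}(]1,2]\times]0,1])\ge1\},
\]
of probability $e^{-2}(1-e^{-1})$. On $A'$, the initial individual of
\eqref{sde} dies if it is in subgroup $1$ at the time $t$ of the atom of
$Q^{(1,d)}$ in $]0,1]\times]1,2]$. Until then, its position is a symmetric
two-state chain driven by $Q^s$, which is independent of $Q^\dem$. Given $Q^\dem$,
it therefore dies with probability $(1+e^{-2t/\eps})/2\ge1/2$. On $A'$ there is
also a birth in $]1,2]$, and no death after time $1$. Thus
\[
\P(Z^{\eps,\natural}_1=0,\ Z^{\eps,\natural}_2\ge1)\ge\tfrac12e^{-2}(1-e^{-1})
\qquad\text{for all }\eps>0 .
\]
The processes are integer valued and $X$ a.s.\ does not jump at times $1$ and $2$,
so this excludes convergence to $X$. The second claim follows, since the total
size is a continuous function of the demographic path.
\end{proof}

\subsection{Comments}

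In the example, $\bar N$ and $\cN$ have the same intensity functional and are both
obtained by deleting jumps of $G^\dem$, yet their laws differ. This contradicts
Corollary 2.4 of \citet{KE}, on which their proof of both the convergence and the
representation rests. The auxiliary uniform marks used there are each independent
of the past, but they need not be independent of the future environment.
Assumption \ref{hyp:blind} supplies an independence of this kind.
Theorem \ref{th:main} shows that it is needed only for the representation.

Without Assumption \ref{hyp:blind}, $\bar N$ still solves \eqref{limsde} if $Q^\dem$
is replaced by another Poisson measure, built on a further extension. This
follows from Theorem \ref{th:main}(ii) by the classical Poisson embedding
\citep{BM}. One gives each jump of $\bar N^\gamma$ an independent uniform height
below its intensity, and fills the region above the intensity with independent
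Poisson atoms. The joint law of the new measure and the environment is in general
not that of $(Q^\dem,\mu)$.

\appendix
\section{The kernel $\Gamma$ as a joint limit}\label{app}

In \citet{KE}, the kernel is defined through the joint stable limit of the stopped
demographic path and the population, on $\Omega\times\mathbb R^+$ with the measure
$\P\otimes e^{-t}\dd t$. The next lemma shows that this limit is described by
$(\bar N,\Gamma)$. Since any sequence has a subsequence as in
Section \ref{sec:av}, all their limits are obtained in this way.

\begin{lemma}
Let $h_t(\omega,\alpha,z)$ be bounded and jointly measurable, for the optional
$\sigma$-field in $(\omega,t)$ and the Borel $\sigma$-field in the path $\alpha$.
Along the subsequence of Section \ref{sec:av},
\[
\E\int_0^\infty e^{-t}h_t(N^{\dem,\eps}_{\cdot\wedge t},Z^\eps_t)\,\dd t
\longrightarrow
\bar\E\int_0^\infty e^{-t}\sum_zh_t(\bar N_{\cdot\wedge t},z)\,\Gamma_t(z)\,\dd t .
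\]
\end{lemma}

\begin{proof}
For a finite word $a$, the process $h_t(\Phi(a),z)\ind_{\{t>T_k\}}$ is optional. It
therefore agrees with a bounded predictable process $h^a_t(z)$ outside a countable
set of times. By \eqref{time}, the word $a$ and the interval $]T_k,T]$ contribute
\[
\E\sum_zJ^\eps_a(z)\,e^{-T}h^a_T(z)/\Lambda_T
\]
to the left side, and the same expression with $J_a$ to the right side. The part
coming from $\{n_a\le n\}$ is a finite sum, and converges. The remainder is at most
$\|h\|_\infty\P(n_a>n)$. So each contribution converges. Finally, the times after
$T_m$ contribute at most $\|h\|_\infty\E[e^{-T_m}]$ to either side, which tends to
$0$ as $m\to\infty$.
\end{proof}

\end{document}
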